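\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{convent}[theorem]{Convention}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\Ell}{\mathrm{Ell}^m_\Gamma}
\newcommand{\Loc}{\mathrm{Loc}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The sharp range for sectorial projections]{The Sharp Sobolev Range for Perturbations\\ of Sectorial Projections}
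\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be an elliptic pseudo-differential operator of order $m>0$ on a closed manifold with two rays of minimal growth, and measure its perturbations in the single operator norm $H^{r+m}\to H^r$. If the sectorial projection has infinite rank and corank, it varies continuously in $\cB(H^s)$ exactly when $r<s<r+m$. For perturbations by differential operators we prove that both endpoints can be added, for every real $r$ and with no condition on the individual coefficients. The dependence is then Lipschitz and holomorphic, and the same holds for all bounded holomorphic functions of $A$. We give applications to Calder\'on projections and to square roots.

The Appendices contain the paraproduct estimate behind the endpoint theorem and the counterexamples.
\end{abstract}

\maketitle

\section{Introduction}

This note determines in which Sobolev operator norms a sectorial projection varies continuously. There is an open range in which resolvent estimates suffice. At its endpoints the answer depends on whether the perturbation is local: smoothing operators of arbitrarily small norm can move the projection arbitrarily far, while differential operators cannot.

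\subsection{Sectorial projections and other bounded functions}

We follow the setting of \textsc{Boo{\ss}-Bavnbek, Chen, Lesch} and \textsc{Zhu} \cite{BCLZ}, enlarged so as to admit rough operators.

\begin{convent}
{\bf (a)} $M$ is a closed Riemannian manifold of dimension $n$, and $E\to M$ is a Hermitian bundle with a metric connection. Put $\Lambda=(1+\nabla^*\nabla)^{1/2}$. The space $H^s=H^s(M;E)$ has the norm $\|u\|_s=\|\Lambda^su\|_{L^2}$, and $\|\cdot\|_{s,t}$ is the norm of $\cB(H^s,H^t)$. Adjoints refer to the $L^2$ pairing $\langle\cdot,\cdot\rangle$. The order $m>0$ is fixed.

{\bf (b)} For $R>0$ and $\alpha_2<\alpha_1<\alpha_2+2\pi$, let
$\Omega=\{\rho e^{i\alpha}\mid \rho>R,\ \alpha_2<\alpha<\alpha_1\}$,
with positively oriented boundary $\Gamma$. Let $\cH$ be the space of bounded continuous functions on $\overline\Omega$ that are holomorphic in $\Omega$.

{\bf (c)} $\Ell$ is the set of elliptic pseudo-differential operators of order $m$ and type $(1,0)$ with the following properties: the principal symbol is homogeneous and has no eigenvalue on the rays $\arg\lambda=\alpha_1,\alpha_2$, and the spectrum does not meet $\Gamma$.

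{\bf (d)} For $r\in\R$, let $\cO_r$ be the set of all $B\in\cB(H^{r+m},H^r)$ such that $B-\lambda$ is bijective for $\lambda\in\Gamma$ and
\[
K(B):=1+(1+\|B\|_{r+m,r})\sup_{\lambda\in\Gamma}\|(B-\lambda)^{-1}\|_{r,r+m}<\infty .
\]
By the Neumann series, $\cO_r$ is open and $K$ is locally bounded. By Seeley's resolvent estimate (\cite[Corollary 1]{Se}, \cite[Section 2.4]{BCLZ}), $\Ell\subset\cO_r$ for all $r$.

{\bf (e)} For $B\in\cO_r$, $f\in\cH$ and $u\in H^{r+m}$ we set
\begin{equation}\label{e:def}
f(B)u=\frac{-1}{2\pi i}\int_\Gamma f(\lambda)\,\lambda^{-1}(B-\lambda)^{-1}Bu\,d\lambda .
\end{equation}
The integral converges in $H^r$. For $f=1$ we write $P(B)$. If $A\in\Ell$, then $P(A)$ is the \emph{sectorial projection}. It is idempotent and commutes with $A$.
\end{convent}

\subsection{Earlier perturbation results}

The main theorem of \cite{BCLZ} states that $P:\Ell\to\cB(H^s)$ is continuous for a topology $\mathcal T$ that controls all derivatives of the principal symbol and all norms $\|\cdot\|_{k+m-1,k}$, $k\in\Z$, of the lower order part. Two questions are left open there. Its authors suspect that $\|\cdot\|_{m,0}$ is too weak to control $P$ on $L^2$ (Section 2.3), and they ask whether their theorem extends to $f(A)$ (Section 5.2). For classical operators, \textsc{Grubb} \cite{Gr} obtains smooth dependence on the full symbol. For self-adjoint operators, \textsc{Lesch} \cite[Proposition 2.2]{Le} bounds the change of the Riesz transform by the norm of the perturbation from the domain to $L^2$.

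In the abstract theory, a bounded $H^\infty$-calculus can be destroyed by small relatively bounded perturbations (\textsc{McIntosh} and \textsc{Yagi} \cite{MY}). It survives if the perturbation is controlled on a second level of the domain scale \cite{DDHPV,KKW}, and \textsc{Bauer, Bruveris, Harms} and \textsc{Michor} \cite{BBHM} deduce holomorphic dependence in that situation. On real interpolation spaces the calculus is automatically bounded (\textsc{Dore} \cite{Do}). Theorem \ref{t:open}(a) below is a quantitative form of these ideas, and we claim no new method for it.

Without a second level, the positive results known to us prescribe the form of the perturbation and bound its coefficients. This is so in the work on small $L^\infty$ perturbations \cite{CMM,CDM,FJK,DS}, in the solution of Kato's problem and its extensions \cite{AHLMT,EH}, and in the results closest to ours: those of \textsc{Axelsson, Keith} and \textsc{McIntosh} \cite{AKM} on Hodge--Dirac operators and of \textsc{Bandara, McIntosh} and \textsc{Ros\'en} \cite{BMR} on self-adjoint first order operators. A bound on an operator norm, however, does not give such bounds on the coefficients. The second order case analysed by \textsc{Maz'ya} and \textsc{Verbitsky} \cite{MV} already shows this.

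\subsection{Main results}

\subsubsection{Formulation of the theorems}

\begin{theorem}\label{t:open}
Let $r\in\R$.

{\rm (a)} Let $s=r+\vartheta m$ with $0<\vartheta<1$, and $f\in\cH$. Then $B\mapsto f(B)$ is a holomorphic map $\cO_r\to\cB(H^s)$, and for all $B_1,B_2\in\cO_r$
\begin{multline}\label{e:lip}
\|f(B_1)-f(B_2)\|_{s,s}\\
\le\Bigl(R+\frac1{2\pi\vartheta(1-\vartheta)}\Bigr)K(B_1)K(B_2)\,\|f\|_\infty\|B_1-B_2\|_{r+m,r}.
\end{multline}

{\rm (b)} Let $A\in\Ell$, and let $P(A)$ and $1-P(A)$ have infinite rank. There are smoothing operators $V_N$ of finite rank such that $A+V_N\in\Ell$ is similar to $A$, $\|V_N\|_{r+m,r}\to0$, and
\[
\|P(A+V_N)-P(A)\|_{s,s}\to\infty\qquad\text{for every }s\notin(r,r+m).
\]
\end{theorem}

Each norm $\|\cdot\|_{r+m,r}$ is $\mathcal T$-continuous. So (a) contains the main theorem of \cite{BCLZ} and answers the question about $f(A)$. Part (b) confirms the suspicion about $\|\cdot\|_{m,0}$.

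Our principal result is that the suspicion fails for differential operators, at every Sobolev level. Let $\Loc_r$ be the Banach space of those $V\in\cB(H^{r+m},H^r)$ that do not enlarge supports. It contains every differential operator with distributional coefficients that is bounded from $H^{r+m}$ to $H^r$.

\begin{theorem}\label{t:closed}
Let $r\in\R$ and $A\in\Ell$.

{\rm (a)} There are $\delta,C>0$ such that
\[
\|f(A+V_1)-f(A+V_2)\|_{s,s}\le C\|f\|_\infty\|V_1-V_2\|_{r+m,r}
\]
for all $s\in[r,r+m]$, all $f\in\cH$, and all $V_1,V_2\in\Loc_r$ of norm less than $\delta$. On this ball, $V\mapsto f(A+V)\in\cB(H^s)$ is holomorphic.

{\rm (b)} Let $M$ be connected, $-m\le r\le0$, and let $A$ be a differential operator such that $P(A)$ and $1-P(A)$ have infinite rank. Equip the differential operators in $\Ell$ with the norm $\|\cdot\|_{r+m,r}$. Then $P$ is continuous at $A$ as a map into $\cB(H^s)$ if and only if $r\le s\le r+m$.
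\end{theorem}

Two things are not proved here. We do not claim that the interval is maximal for $r\notin[-m,0]$. Nor do we decide whether the endpoint bound holds at every local element of $\cO_r$, however far from $\Ell$. That statement would include the full Kato square root theorem on $M$.

\subsubsection{The structure of this note}
Section \ref{s:def} proves Theorem \ref{t:open}(a) and reduces Theorem \ref{t:closed}(a) to one bound. Section \ref{s:local} constructs frequency cut-offs adapted to $A$. Section \ref{s:key} states a technical lemma and derives from it a triangular factorization, in the spirit of \textsc{Gohberg} and \textsc{Krein} \cite{GK}. In Section \ref{s:app} this factorization conjugates $A+V$ to an operator for which the endpoint is an interior point; the applications follow. Appendix \ref{a:A} proves the technical lemma, and Appendix \ref{a:B} proves parts (b) of both theorems.

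\section{Definitions and first estimates}\label{s:def}

\subsection{Propagation and almost orthogonality}

Let $d$ be the minimum of the Riemannian distance and $1$. An operator has \emph{propagation} $\le\rho$ if its Schwartz kernel is supported in $\{d(x,y)\le\rho\}$. Propagation is preserved by adjoints and is subadditive under composition. It is $0$ for elements of $\Loc_r$.

The index $l$ always runs through $0,1,2,\dots$. We fix an integer $\nu\ge|r|+m+1$ and define the differential operators
\[
\cJ_l=1+(2^{-l}\Lambda)^{2\nu}.
\]

\begin{lemma}\label{l:orth}
Let $\sigma\in\R$ and $\eps>0$. The following hold for finite sums over $l$, with constants independent of the number of terms.

{\rm (a)} If $\|T_l\|_{\sigma\pm\eps,0}\le2^{\mp l\eps}$, then $\sum\|T_lv\|_0^2\le C\|v\|_\sigma^2$.

{\rm (b)} If $\|X_l\|_{\sigma+\tau,\sigma+\tau'}\le2^{l(\tau'-\tau)}$ for all $\tau,\tau'\in\{\pm\eps\}$, then $\|\sum X_l\|_{\sigma,\sigma}\le C$.

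{\rm (c)} If $0<c<2\nu$, then $\|\sum w_l\|_c^2\le C\sum2^{2lc}\|\cJ_lw_l\|_0^2$.
\end{lemma}

\begin{proof}
Let $E_j$ be the spectral projection of $\Lambda$ for $[2^j,2^{j+1})$. In the three cases we have, respectively,
\begin{gather*}
\|T_lE_j\|_{\sigma,0}\le C2^{-\eps|l-j|},\qquad
\|E_iX_lE_j\|_{\sigma,\sigma}\le C2^{-\eps|i-l|-\eps|j-l|},\\
\|2^{-lc}E_j\cJ_l^{-1}\|_{0,c}\le C2^{-\min(c,2\nu-c)|l-j|}.
\end{gather*}
Apply Schur's test.
\end{proof}

\subsection{The open range}

\begin{proof}[Proof of Theorem \ref{t:open}(a)]
Write $L=\Lambda^m$ and $\mu=|\lambda|$. Since
$\lambda(B-\lambda)^{-1}=B(B-\lambda)^{-1}-1=(B-\lambda)^{-1}B-1$,
we have on $\Gamma$
\[
\|(L+\mu)(B-\lambda)^{-1}\|_{r,r}\le K(B),\qquad
\|(B-\lambda)^{-1}(L+\mu)\|_{r+m,r+m}\le K(B).
\]
Put $V=B_1-B_2$. For smooth $u,v$, the resolvent identity gives
\[
\langle(f(B_1)-f(B_2))u,v\rangle=\frac1{2\pi i}\int_\Gamma f(\lambda)\langle(B_1-\lambda)^{-1}V(B_2-\lambda)^{-1}u,v\rangle\,d\lambda .
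\]
The integrand is at most $K(B_1)K(B_2)\|f\|_\infty\|V\|_{r+m,r}$ times
\[
h(\mu)=\|(L+\mu)^{-1}u\|_{r+m}\,\|(L+\mu)^{-1}v\|_{-r}.
\]
On the arc, $h\le\|u\|_s\|v\|_{-s}$. For the rays, the spectral theorem gives
\begin{align*}
\int_0^\infty\mu^{2\vartheta}\|(L+\mu)^{-1}u\|_{r+m}^2\frac{d\mu}\mu&=c_\vartheta\|u\|_s^2,\\
\int_0^\infty\mu^{2-2\vartheta}\|(L+\mu)^{-1}v\|_{-r}^2\frac{d\mu}\mu&=c_{1-\vartheta}\|v\|_{-s}^2,
\end{align*}
where $c_\vartheta=\int_0^\infty\mu^{2\vartheta-1}(1+\mu)^{-2}d\mu\le(2\vartheta(1-\vartheta))^{-1}$. The Cauchy--Schwarz inequality yields \eqref{e:lip}.

Now take $B_2=e^{i\alpha}L$ with $\alpha_1<\alpha<\alpha_2+2\pi$. It belongs to $\cO_r$, and Cauchy's theorem on each eigenspace shows $f(B_2)=0$. Hence $\|f(B)\|_{s,s}\le C\|f\|_\infty$, locally uniformly in $B$. For smooth $u,v$, the function $\langle f(B)u,v\rangle$ is holomorphic in $B$ by \eqref{e:def}. Together with local boundedness, this implies holomorphy in norm.
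\end{proof}

\subsection{First reduction}

Fix $\lambda_0\in\Gamma$.

\begin{lemma}\label{l:red}
To prove Theorem \ref{t:closed}(a), it suffices to show the following for all contours $\Gamma$, all $A\in\Ell$ and all $r<0$:
\begin{equation}\label{e:goal}
\|f(A+V)\|_{r,r}\le C\|f\|_\infty\quad\text{for all sufficiently small }V\in\Loc_r.
\end{equation}
\end{lemma}

\begin{proof}
Let $B=A+V$. Since $f(B)$ commutes with the isomorphism $(B-\lambda_0)^{-1}:H^r\to H^{r+m}$, the bound \eqref{e:goal} also holds on $H^{r+m}$. By interpolation it holds on all $H^s$ with $r\le s\le r+m$.

If $r\ge0$, then $V^*\in\Loc_{r'}$ with $r'=-r-m<0$, and $A^*$ is admissible for the reflected contour. Moreover $f(B)^*=f^*(B^*)$, where $f^*(\lambda)=\overline{f(\bar\lambda)}$. So the bounds for $s\in[r,r+m]$ follow by duality.

As in the preceding proof, $V\mapsto f(A+V)\in\cB(H^s)$ is then bounded and holomorphic on a ball in $\Loc_r$. Cauchy's inequalities give the Lipschitz estimate on the ball of half the radius.
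\end{proof}

\section{Local considerations}\label{s:local}

Fix $A\in\Ell$ and put $A_0=A-\lambda_0$. Its inverse is a pseudo-differential operator of order $-m$. We need high-frequency parts of this inverse that have small propagation.

\begin{lemma}\label{l:filter}
There are operators $G_l$ of propagation $\le2^{-l}$ such that $\Pi_l=A_0G_l$ and $S_l=1-\Pi_l$ satisfy, for all $\sigma\in\R$,
\begin{equation}\label{e:filter}
\begin{aligned}
\|\Pi_l\|_{\sigma+\tau,\sigma}&\le C_{\sigma,\tau}2^{-l\tau}&&(0\le\tau\le\nu),\\
\|S_l\|_{\sigma,\sigma+\tau}&\le C_{\sigma,\tau}2^{l\tau}&&(\tau\ge0).
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
Up to a smoothing operator, $A_0^{-1}$ is a finite sum of terms $\chi'\Op(q)\chi$, where $\chi,\chi'$ are cut-offs in a chart and $q\in S^{-m}$. Consider one such term, and let $\eta>0$ be small. Choose $\psi,\varrho\in C_c^\infty(\{|z|<\eta\})$ equal to $1$ near $0$. Choose a Schwartz function $\phi$ whose inverse Fourier transform is supported in $\{|z|<\eta\}$ and with $1-\phi(\xi)=O(|\xi|^\nu)$ at $0$. Write $\psi_l(\xi)=\psi(2^{-l}\xi)$ and $\phi_l(\xi)=\phi(2^{-l}\xi)$.

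Put $k_l=q(1-\psi_l)$, and let $\check k_l(x,z)$ be its inverse Fourier transform in $\xi$. Let $e_l$ be the symbol with $\check e_l(x,z)=(1-\varrho(2^lz))\check k_l(x,z)$. Define
\[
g_l=(k_l-e_l)(1-\phi_l).
\]
The kernel of $\Op(g_l)$ is supported in $|x-y|\le2\eta2^{-l}$.

The symbols $2^{lm}k_l(x,2^l\xi)$ are bounded in $S^{-m}$. So their kernels are smooth and rapidly decreasing away from $z=0$, uniformly in $l$. Therefore $2^{lm}e_l(x,2^l\xi)$ and its $x$-derivatives are bounded in the Schwartz space. It follows that $2^{-l\tau}e_l$ is bounded in $S^{-m-\tau}$ for $\tau\ge0$. In particular $k_l-e_l$ is bounded in $S^{-m}$.

Next, $2^{-l\tau}\psi_l$ and $2^{-l\tau}\phi_l$ are bounded in $S^{-\tau}$ for $\tau\ge0$, and $2^{l\tau}(1-\phi_l)$ is bounded in $S^\tau$ for $0\le\tau\le\nu$. Since $q-g_l=q\psi_l+e_l+(k_l-e_l)\phi_l$, we conclude:
\begin{itemize}
\item $2^{l\tau}g_l$ is bounded in $S^{\tau-m}$ for $0\le\tau\le\nu$;
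\item $2^{-l\tau}(q-g_l)$ is bounded in $S^{-m-\tau}$ for $\tau\ge0$.
\end{itemize}
Let $G_l$ be the sum of the operators $\chi'\Op(g_l)\chi$. For small $\eta$ it has propagation $\le2^{-l}$. The two symbol bounds give \eqref{e:filter}, because $S_l=A_0(A_0^{-1}-G_l)$.
\end{proof}

Put $\Delta_0=S_0$, and $\Delta_l=S_l-S_{l-1}=\Pi_{l-1}-\Pi_l$ for $l\ge1$. Then
\begin{equation}\label{e:band}
\|\Delta_l\|_{\sigma,\sigma+\tau}\le C_{\sigma,\tau}2^{l\tau}\qquad(\tau\ge-\nu).
\end{equation}
For smooth $u$, the series $\sum\Delta_lu$ converges absolutely to $u$ in every $H^\sigma$. The operator $A_0^{-1}\Delta_l$ has propagation $\le2^{1-l}$: it equals $G_{l-1}-G_l$ for $l\ge1$, and $d\le1$. By duality, \eqref{e:filter} and \eqref{e:band} hold for the adjoints too.

\section{A technical lemma and key estimates}\label{s:key}

From now on $r<0$ and $c=-r$.

\subsection{A technical lemma}

For a sequence $\Xi=(\Xi_l)$ in $\cB(H^c,L^2)$ we put
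\[
|\Xi|_2=\sup_{\|v\|_c=1}\Bigl(\sum_l\|\Xi_lv\|_0^2\Bigr)^{1/2},\qquad
|\Xi|_\infty=\sup_l\|\Xi_l\|_{c,0},
\]
and $\Xi S^*=(\Xi_lS_l^*)$.

\begin{lemma}[Technical Lemma]\label{l:tech}
Let $\kappa\ge2$, and let each $\Xi_l$ have propagation $\le\kappa2^{-l}$. Then
\[
|\Xi S^*|_2\le C\bigl(|\Xi|_2+|\Xi|_\infty\log\kappa\bigr),
\]
where $C$ does not depend on $\Xi$ or $\kappa$.
\end{lemma}

The analogue for $c=0$ is the familiar Carleson measure estimate for square functions. For large $c$, the operator $\Xi_l$ sees several derivatives of $S_l^*v$, and we have no bound for their separate contributions. The proof, given in Appendix \ref{a:A}, treats them together.

\subsection{The factorization}

\begin{prop}\label{p:fact}
Let $V\in\Loc_r$ with $\delta=\|V\|_{r+m,r}$ sufficiently small, and let $W=VA_0^{-1}$. There are $U,Y\in\cB(H^r)$ with
\[
(1+W)(1+Y)=1+U,
\]
such that $\|U\|_{\sigma,\sigma}\le C\delta$ for $\sigma=r,\ r+\frac m2,\ r+m$, and $\|Y\|_{\sigma,\sigma}\le C\delta$ for $\sigma=r-\frac m2,\ r$.
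\end{prop}

\begin{proof}
\emph{Step 1: the identity.} Since $\|W\|_{r,r}\le C\delta$, the operators
\[
T_l=(1+W\Pi_l)^{-1}W=\sum_{k\ge0}(-W\Pi_l)^kW
\]
satisfy $\|T_l\|_{r,r}\le C\delta$. From $W\Pi_lT_l=W-T_l$ we get
\[
(1+W)(1-\Pi_lT_l)=1+S_lT_l.
\]
On smooth sections define
\[
U=\sum_lS_lT_l\Delta_l,\qquad Y=-\sum_l\Pi_lT_l\Delta_l.
\]
These series converge in $H^r$. Multiplying the last identity on the right by $\Delta_l$ and summing gives $(1+W)(1+Y)=1+U$.

\emph{Step 2: the levels $\sigma\ne r$.} Let $\eps=\min(1,m/2)$ and $\tau,\tau'\in\{\pm\eps\}$. For $\sigma=r+\frac m2$ or $\sigma=r+m$, we have $\sigma+\tau'\ge r$, so
\[
\|S_lT_l\Delta_l\|_{\sigma+\tau,\sigma+\tau'}\le\|S_l\|_{r,\sigma+\tau'}\|T_l\|_{r,r}\|\Delta_l\|_{\sigma+\tau,r}\le C\delta2^{l(\tau'-\tau)}.
\]
For $\sigma=r-\frac m2$, we have $r-\nu\le\sigma+\tau'\le r$, and the same bound holds for $\Pi_lT_l\Delta_l$. Lemma \ref{l:orth}(b) gives the claims on these levels.

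\emph{Step 3: the level $r$.} Since $1+Y=(1+W)^{-1}(1+U)$, it suffices to bound $U$. We have
\[
U=\sum_k(-1)^kU_k,\qquad U_k=\sum_lS_l(W\Pi_l)^kW\Delta_l,
\]
with absolute convergence on smooth sections. Put
\[
\Xi^k_l=2^{lc}\cJ_l\Delta_l^*W^*(\Pi_l^*W^*)^k\in\cB(H^c,L^2),
\]
and $x_k=|\Xi^k|_2$, $y_k=|\Xi^kS^*|_2$. By Lemma \ref{l:orth}(c),
\[
\|U_k\|_{r,r}=\|U_k^*\|_{c,c}\le Cy_k.
\]

By \eqref{e:band}, $\|2^{lc}\cJ_l\Delta_l^*\|_{c+\tau,0}\le C2^{-l\tau}$ for $|\tau|\le1$. Hence, for a constant $C_1$ independent of $k$ and $V$,
\[
x_0\le C_1\delta,\qquad|\Xi^k|_\infty\le(C_1\delta)^{k+1},
\]
where the first bound uses Lemma \ref{l:orth}(a). The relation $\Xi_l^{k+1}=(\Xi_l^k-\Xi_l^kS_l^*)W^*$ gives
\[
x_{k+1}\le C_1\delta\,(x_k+y_k).
\]

We now use that $V$ is local. The operator
\[
(W\Pi_l)^kW\Delta_l=(VG_l)^k\,V\,(A_0^{-1}\Delta_l)
\]
has propagation $\le(k+2)2^{-l}$, and so does $\Xi_l^k$. Lemma \ref{l:tech} yields
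\[
y_k\le C\bigl(x_k+(C_1\delta)^{k+1}\log(k+2)\bigr).
\]
Since $\log(k+2)\le2^k$, induction gives $x_k+y_k\le(C_2\delta)^{k+1}$ for a suitable $C_2$. For $C_2\delta\le\frac12$ we obtain $\|U\|_{r,r}\le C\delta$.
\end{proof}

\section{Applications}\label{s:app}

\subsection{Proof of Theorem \ref{t:closed}(a)}

We verify \eqref{e:goal}. Let $B=A+V$, so that $B-\lambda_0=(1+W)A_0$. For small $\delta$, the operators $J=1+U$ and $1+Y$ are inverted by Neumann series on all the levels listed for them in Proposition \ref{p:fact}. As an operator $H^{r+m}\to H^r$,
\[
\widetilde B:=J^{-1}BJ=\lambda_0+(1+Y)^{-1}A_0J.
\]
The right side extends to an operator $H^{r+m/2}\to H^{r-m/2}$, and
\[
\|\widetilde B-A\|_{r+m,r}+\|\widetilde B-A\|_{r+m/2,\,r-m/2}\le C\delta .
\]
Thus $\widetilde B$ lies in both $\cO_r$ and $\cO_{r-m/2}$. Its resolvent on the lower level extends the one on the upper level, so the two definitions of $f(\widetilde B)$ agree on $H^{r+m}$.

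Apply Theorem \ref{t:open}(a) on the level $r-\frac m2$ with $\vartheta=\frac12$. It gives $\|f(\widetilde B)\|_{r,r}\le C\|f\|_\infty$. By \eqref{e:def}, $f(B)=Jf(\widetilde B)J^{-1}$ on $H^{r+m}$. Since $J^{\pm1}$ are uniformly bounded on $H^r$, \eqref{e:goal} follows. \qed

\subsection{Continuity of the Calder\'on projection}

We use the notation of \cite[Section 5.4]{BCLZ}. There $\mathcal E_{\rm UCP}$ is a space of pairs $(D,T)$, where $D$ is a first order elliptic operator on a compact manifold with boundary $M$ and $T$ is an auxiliary boundary datum. The operator $D$ has tangential operator $B_0$, and the pair has Calder\'on projection $C_+(D,T)$. The space carries a metric $d_{\rm str}$ that dominates $\|B_0-B_0'\|_{1,0}+\|(B_0-B_0')^*\|_{1,0}$.

By \cite[Theorem 7.2(b)]{BLZ}, for $|s|\le\frac12$ the map $C_+$ is continuous into $\cB(H^s)$ in any topology in which both $d_{\rm str}$ and $P(B_0)\in\cB(H^s)$ are continuous. In \cite{BCLZ} the second condition is replaced by $C^\infty$-continuity of the principal symbol of $B_0$. It can be dropped altogether.

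\begin{cor}
For $|s|\le\frac12$, the map $C_+:(\mathcal E_{\rm UCP},d_{\rm str})\to\cB(H^s)$ is continuous.
\end{cor}

\begin{proof}
By duality and interpolation, $d_{\rm str}$ dominates $\|B_0-B_0'\|_{r+1,r}$ for $-1\le r\le0$. Take $r=s-\frac12$. Given $(D,T)$, choose $\Gamma$ with imaginary rays and avoiding the spectrum of $B_0$. Since $\cO_r$ is open, the same contour serves in a $d_{\rm str}$-neighbourhood. There $P(B_0)$ is continuous by Theorem \ref{t:open}(a).
\end{proof}

For orthogonalized Calder\'on projections of operators of any order, under continuity assumptions on infinitely many Sobolev levels, see \cite{BDZZ}.

\subsection{Square roots}

\begin{cor}
Let $A$ be a positive definite self-adjoint classical elliptic operator of order $m$. There is $\delta>0$ such that for every $V\in\Loc_{-m/2}$ of norm less than $\delta$, the operator in $L^2$ associated with the form $\langle(A+V)u,v\rangle$ has square root domain $H^{m/2}$.
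\end{cor}

\begin{proof}
Take $\alpha_1=-\alpha_2=\pi/2$ and $R$ small. For small $\delta$, the operator $B=A+V$ in $H^{-m/2}$, with domain $H^{m/2}$, is invertible and sectorial with spectrum in $\Omega$. So \eqref{e:def} is its usual functional calculus. Theorem \ref{t:closed}(a) with $f(\lambda)=\lambda^{it}$ shows that $B$ has bounded imaginary powers. By \cite[Theorem 1.15.3]{Tr}, the domain of $B^{1/2}$ is then the complex interpolation space $[H^{-m/2},H^{m/2}]_{1/2}=L^2$. Hence $B^{-1/2}=B^{-1}B^{1/2}$ maps $L^2$ isomorphically onto $H^{m/2}$.
\end{proof}

\appendix

\section{Proof of the technical lemma}\label{a:A}

\subsection{An inequality on trees}

Let $\cD$ be a finite family of open cubes in $\R^n$, any two of which are nested or disjoint. The \emph{children} $I'$ of $I\in\cD$ are the maximal members of $\cD$ strictly contained in $I$. Suppose that for each $I$ we are given:
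\begin{itemize}
\item a finite-dimensional Hilbert space $\cU_I$ of vector-valued functions vanishing outside $I$;
\item a linear map $\theta_I$ from $\sum_J\cU_J$ to a Hilbert space, such that $\theta_Iw$ depends only on $w|_I$.
\end{itemize}
Let $\cV_I$ be the space of restrictions to $I$ of elements of $\sum_{J\supsetneq I}\cU_J$.

\begin{lemma}\label{l:tree}
Suppose that $\dim\cV_I\le D$ for all $I$, and that
\[
\sum_I\Bigl\|\theta_I\sum_Ju_J\Bigr\|^2\le\sum_J\|u_J\|^2\qquad\text{for all }u_J\in\cU_J.
\]
Then, with $C_D$ depending only on $D$,
\[
\sum_I\Bigl\|\theta_I\sum_{J\supsetneq I}u_J\Bigr\|^2\le C_D\sum_J\|u_J\|^2 .
\]
\end{lemma}

The device of introducing a parameter $\tau$ and removing it by polynomial extrapolation is taken from the proof of the matrix Carleson embedding theorem by \textsc{Culiuc} and \textsc{Treil} \cite{CT}, who credit the idea of the parameter to \textsc{Nazarov}.

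\begin{proof}
For $p\in\cV_I$ define
\begin{align*}
F_I(p)&=\sum_{J\subseteq I}\|\theta_Jp\|^2,\\
Q_I(p)&=\max_{(w_K)_{K\subseteq I}}\Bigl\{\sum_{J\subseteq I}\Bigl\|\theta_J\Bigl(p+\sum_{K\subseteq I}w_K\Bigr)\Bigr\|^2-2\sum_{K\subseteq I}\|w_K\|^2\Bigr\},
\end{align*}
where $w_K\in\cU_K$. The expression in braces is a Hermitian form in $(p,w)$, and by hypothesis it is negative definite in $w$. So the maximum exists and is a Hermitian form in $p$. Taking $w=0$ shows $0\le F_I\le Q_I$.

Let $p\in\cV_I$ and $w\in\cU_I$. In the definition of $Q_I(p)$, take $w_I=w$, and below each child $I'$ take the maximizer for $Q_{I'}(p+w)$. Functions belonging to one child vanish on the others. Therefore
\begin{equation}\label{e:super}
\sum_{I'}Q_{I'}(p+w)\le Q_I(p)+2\|w\|^2 .
\end{equation}

Now fix $(u_J)$ and put $p_I=\sum_{J\supsetneq I}u_J|_I$. Then $p_{I'}=(p_I+u_I)|_{I'}$. For $\tau>0$ let
\[
\beta_I=\min_{q\in\cV_I}\bigl\{Q_I(p_I-q)+\tau F_I(q)\bigr\},
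\]
and let $q_I=q_I(\tau)$ be a minimizer. Apply \eqref{e:super} with $p=p_I-q_I$ and $w=u_I$:
\begin{align*}
\beta_I+2\|u_I\|^2&\ge\tau\|\theta_Iq_I\|^2+\sum_{I'}\bigl\{Q_{I'}(p_{I'}-q_I)+\tau F_{I'}(q_I)\bigr\}\\
&\ge\tau\|\theta_Iq_I\|^2+\sum_{I'}\beta_{I'}.
\end{align*}
For maximal $I$ we have $\cV_I=0$ and $\beta_I=0$. Summing over $I$ gives
\begin{equation}\label{e:tau}
\tau\sum_I\|\theta_Iq_I(\tau)\|^2\le2\sum_I\|u_I\|^2 .
\end{equation}

Since $0\le F_I\le Q_I$, there are coordinates on $\cV_I$ in which $Q_I(q)=\sum\epsilon_i|q^i|^2$ and $F_I(q)=\sum\epsilon_i\mu_i|q^i|^2$, with $\epsilon_i\in\{0,1\}$ and $\mu_i\in[0,1]$. We may take $q_I^i(\tau)=p_I^i/(1+\tau\mu_i)$. Put $\pi_I(\tau)=\prod_i(1+\tau\mu_i)$. Then $\pi_I(\tau)q_I(\tau)$ is a polynomial in $\tau$ of degree less than $D$, with value $p_I$ at $0$. Its $D$-th finite difference vanishes, so
\[
p_I=\sum_{\tau=1}^D(-1)^{\tau-1}\binom D\tau\pi_I(\tau)\,q_I(\tau).
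\]
Here $|\pi_I(\tau)|\le(1+D)^D$. Apply $\theta_I$, and use \eqref{e:tau} for $\tau=1,\dots,D$.
\end{proof}

\subsection{Splines and grids}

Fix an integer $k_0\ge c+4$ and a power of two $b>\max(2n+1,k_0\sqrt n)$. Let $\varphi$ be the tensor product B-spline of order $k_0$, which is supported in $[0,k_0]^n$. The \emph{B-splines of generation} $j\ge0$ are the functions $\varphi(b^{j+2}x-k)$, $k\in\Z^n$. Their supports have diameter $\le b^{-j-1}$.

Let $\cS_j\subset L^2(\R^n;\C^e)$, with $e=\operatorname{rank}E$, be their closed span with coefficients in $\C^e$. These spaces increase with $j$. We use the following standard properties of a regular multiresolution analysis \cite[Chapter 2]{Me}.

\begin{enumerate}
\item[(S1)] The normalized B-splines of generation $j$ form a Riesz basis of $\cS_j$, uniformly in $j$.
\item[(S2)] $\|w\|_\sigma\le Cb^{j\sigma}\|w\|_0$ for $w\in\cS_j$ and $0\le\sigma\le c+1$.
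\item[(S3)] If $v_j\in\cS_j$, then $\|\sum v_j\|_c^2\le C\sum b^{2jc}\|v_j\|_0^2$. Every $v\in H^c(\R^n;\C^e)$ is such a sum with $\sum b^{2jc}\|v_j\|_0^2\le C\|v\|_c^2$.
\end{enumerate}

We also need a variant of the one-third trick. For $t=0,\dots,b-2$, let $\cD_j^t$ consist of the open cubes of the grid with vertices
\[
b^{-j}\Bigl(\Z^n+\frac t{b-1}(1,\dots,1)\Bigr).
\]
For fixed $t$ these grids are nested, because $bt/(b-1)=t+t/(b-1)$.

Let $F$ be a compact set of diameter $\le b^{-j-1}$. Its \emph{type in generation $j$} is the set of those $t$ for which $F$ lies in no cube of $\cD_j^t$. Parallel walls of the $b-1$ grids of generation $j$ are at mutual distance $\ge b^{-j}/(b-1)>b^{-j-1}$. So a type has at most $n$ elements. Since $b-1>2n$, \emph{for any two types there is a value of $t$ outside both}.

\subsection{Proof of Lemma \ref{l:tech}}

It suffices to estimate $\sum_l\|\Xi_lS_l^*v\|_0^2$ over finitely many $l$. By a partition of unity, we may assume that $v$ is supported in a fixed compact subset of a chart over which $E$ is trivial. Fix a cut-off $\chi$ in the chart that equals $1$ on this subset. By (S3),
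\[
v=\sum_j\chi v_j,\qquad v_j\in\cS_j,\qquad a_j:=b^{jc}\|v_j\|_0,\qquad\sum a_j^2\le C\|v\|_c^2 .
\]

For each $l$, partition $M$ into finitely many Borel sets $Z$ of diameter $\le2^{-l}$, and put
\[
\theta_{l,Z}w=1_Z\,\Xi_l(\chi w).
\]
By the propagation bound, there is a compact set $F_{l,Z}\subset\R^n$ of diameter $\le C_0\kappa2^{-l}$ such that $\theta_{l,Z}w=0$ whenever $w$ vanishes near $F_{l,Z}$. Here $C_0\ge1$ depends only on the chart and $\chi$. Let $j(l)$ be the largest integer with $C_0\kappa2^{-l}\le b^{-j(l)-1}$. Then $2^l/(C\kappa)\le b^{j(l)}\le2^l$. Put
\[
v^{(l)}=\sum_{0\le j<j(l)}v_j .
\]

\emph{Step 1: replacing $S_l^*v$ by $\chi v^{(l)}$.} We have
\[
S_l^*v-\chi v^{(l)}=\sum_{j\ge j(l)}S_l^*\chi v_j-\sum_{j<j(l)}\Pi_l^*\chi v_j .
\]
Let $\eps=\min(c,1)$. By (S2) and \eqref{e:filter},
\[
\|S_l^*\chi v_j\|_c\le C\min\{1,(2^lb^{-j})^\eps\}\,a_j,\qquad
\|\Pi_l^*\chi v_j\|_c\le C(b^j2^{-l})^\eps a_j .
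\]
The resulting matrix of coefficients, indexed by $(l,j)$, is bounded on the band $2^l/(C\kappa)\le b^j\le2^l$ and decays geometrically off it. Its row and column sums are therefore $O(\log\kappa)$. Schur's test gives
\begin{equation}\label{e:err}
\sum_l\|\Xi_l(S_l^*v-\chi v^{(l)})\|_0^2\le C|\Xi|_\infty^2(\log\kappa)^2\|v\|_c^2 .
\end{equation}

\emph{Step 2: the main term.} It remains to prove
\begin{equation}\label{e:main}
\sum_{l,Z}\|\theta_{l,Z}v^{(l)}\|_0^2\le C|\Xi|_2^2\sum_ja_j^2 .
\end{equation}
Only pairs $(l,Z)$ with $j(l)\ge1$ and $F_{l,Z}\neq\emptyset$ contribute. Sort them by the type of $F_{l,Z}$ in generation $j(l)$. Likewise split each $v_j$ according to the types, in generation $j$, of the supports of its B-splines. The number of types depends only on $n$ and $b$. By (S1) and the triangle inequality, we may therefore assume that only one type of pairs and one type of B-splines occur. Choose $t$ outside both types.

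Let $\cD$ consist of the cubes of $\cD_j^t$, $0\le j\le\max j(l)$, that meet $\supp\chi$. For $I\in\cD$ of generation $j$ we define:
\begin{itemize}
\item $\cU_I$ as the span of the B-splines of generation $j$ and of the given type that are supported in $I$, normed by $b^{jc}\|\cdot\|_0$;
\item $\theta_I$ as the orthogonal direct sum of the $\theta_{l,Z}$ of the given type with $j(l)=j$ and $F_{l,Z}\subset I$.
\end{itemize}
Then $\theta_Iw$ depends only on $w|_I$, and each relevant $\theta_{l,Z}$ occurs in exactly one $\theta_I$. The space $\cV_I$ consists of restrictions of elements of $\cS_j$ to a cube of side $b^{-j}$. Hence
\[
\dim\cV_I\le e(b^2+k_0+1)^n,
\]
a bound that does not depend on $\kappa$. Cubes of one generation are disjoint, so (S3) gives, for arbitrary $u_J\in\cU_J$,
\[
\sum_I\Bigl\|\theta_I\sum_Ju_J\Bigr\|^2\le|\Xi|_2^2\Bigl\|\chi\sum_Ju_J\Bigr\|_c^2\le C|\Xi|_2^2\sum_J\|u_J\|^2 .
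\]
Thus Lemma \ref{l:tree} applies, after rescaling the $\theta_I$.

For $J\in\cD$ of generation $j$, take $u_J=1_Jv_j$. This lies in $\cU_J$, because each B-spline occurring in $v_j$ is supported in a single cube of $\cD_j^t$. We have $\sum\|u_J\|^2\le\sum a_j^2$. On a cube $I\in\cD$ of generation $j(l)$, we have $v^{(l)}=\sum_{J\supsetneq I}u_J$. So the conclusion of Lemma \ref{l:tree} is \eqref{e:main}. Together with \eqref{e:err}, this proves the lemma. \qed

\section{Obstructions outside the ranges}\label{a:B}

Write $P=P(A)$. By Theorem \ref{t:open}(a), $P$ is bounded on every $H^s$. Hence $P$ and $P^*$ preserve smooth sections.

\subsection{Proof of Theorem \ref{t:open}(b)}

As in \cite{MY}, the source of the failure is triangular truncation. We write $e\otimes e'$ for the operator $u\mapsto\langle u,e'\rangle e$.

The spaces $PC^\infty$ and $(1-P^*)C^\infty$ have infinite dimension. Choose an $H^r$-orthonormal sequence $(e_j)$ in the first and an $H^{-r}$-orthonormal sequence $(e_k')$ in the second. By compactness, $\|A_0^{-1}e_j\|_r\to0$ and $\|(A_0^*)^{-1}e_k'\|_{-r}\to0$. We pass to subsequences, choosing in the order $e_1',e_1,e_2',e_2,\dots$, so that
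\begin{equation}\label{e:sparse}
\begin{aligned}
\|A_0e_j\|_r\,\|(A_0^*)^{-1}e_k'\|_{-r}&\le2^{-j-k}&&(j<k),\\
\|A_0^{-1}e_j\|_r\,\|A_0^*e_k'\|_{-r}&\le2^{-j-k}&&(j>k).
\end{aligned}
\end{equation}
Put
\[
T^+=\sum_{1\le j<k\le N}\frac{e_j\otimes e_k'}{k-j},\qquad
T^-=\sum_{1\le k<j\le N}\frac{e_j\otimes e_k'}{k-j}.
\]
Hilbert's inequality gives $\|T^++T^-\|_{r,r}\le\pi$. Testing the matrices on $(1,\dots,1)$ gives $\|T^\pm\|_{r,r}\ge\log N-1$. By \eqref{e:sparse}, both $A_0T^+A_0^{-1}$ and $A_0^{-1}T^-A_0$ have norm $\le1$ on $H^r$.

Let $X=T^+-A_0^{-1}T^-A_0$, a smoothing operator of finite rank. Since $A_0XA_0^{-1}=A_0T^+A_0^{-1}-T^-$, we find
\begin{gather*}
\|X\|_{r,r}\ge\log N-2,\qquad\|A_0XA_0^{-1}\|_{r,r}\ge\log N-2,\\
\|[X,A]A_0^{-1}\|_{r,r}=\|X-A_0XA_0^{-1}\|_{r,r}\le\pi+2 .
\end{gather*}
Moreover $X=PX(1-P)$, so $X^2=XAX=0$. Put $\eps_N=(\log N)^{-1/2}$ and $V_N=\eps_N[X,A]$. Then
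\begin{align*}
A+V_N&=(1+\eps_NX)A(1+\eps_NX)^{-1},\\
P(A+V_N)&=(1+\eps_NX)P(1-\eps_NX)=P-\eps_NX .
\end{align*}
Thus $A+V_N\in\Ell$ and $\|V_N\|_{r+m,r}\to0$, while $\|\eps_NX\|_{s,s}\to\infty$ for $s=r$ and $s=r+m$.

By part (a), $\|\eps_NX\|_{s_0,s_0}\to0$ for $s_0=r+\frac m2$. Any $s\notin[r,r+m]$ has one of the endpoints between itself and $s_0$. Interpolation therefore forces $\|\eps_NX\|_{s,s}\to\infty$ as well. \qed

\subsection{Proof of Theorem \ref{t:closed}(b)}

Sufficiency is part (a). Passing to adjoints replaces $(r,s)$ by $(-r-m,-s)$, so it is enough to rule out continuity for $s>r+m$. Suppose that $P$ is continuous at $A$ for such an $s$.

Let $V$ be a differential operator of order $\le m$ with smooth coefficients. The norm $\|V\|_{r+m,r}$ dominates the supremum of its principal symbol on the cosphere bundle. So there is $\delta>0$ such that $A+V\in\Ell$ and $\|P(A+V)-P\|_{s,s}\le1$ whenever $\|V\|_{r+m,r}\le\delta$. By Cauchy's inequality, for every $V$ the derivative $X=\frac d{dz}P(A+zV)|_{z=0}$ satisfies
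\[
\|X\|_{s,s}\le\delta^{-1}\|V\|_{r+m,r}.
\]
Differentiating $[A+zV,P(A+zV)]=0$ gives $[V,P]=[X,A]$. Fix a smooth section $u=Pu\ne0$. Then $(1-P)Vu=XAu-AXu$, and hence
\begin{equation}\label{e:contra}
\|(1-P)Vu\|_{s-m}\le C\|V\|_{r+m,r}\qquad\text{for all }V.
\end{equation}

By \cite[Theorems 3.2 and 3.3]{Gr}, $P$ is a classical pseudo-differential operator of order $0$. Its principal symbol $p$ is idempotent, so it has locally constant rank. Since $1-P$ is not compact, $p\not\equiv1$. As $M$ is connected, over every point there is a covector at which $p\neq1$.

Choose $x_0$ with $u(x_0)\ne0$. Choose coordinates and a frame near $x_0$, and an endomorphism $\Phi$ supported in the chart, such that $(1-p(x_0,dx_1))\Phi(x_0)u(x_0)\ne0$. With $k=\lceil-r\rceil\le m$, put
\[
V_N=N^{-r-k}\,\partial_1^k\circ e^{iNx_1}\Phi .
\]
Since $0\le r+k\le r+m$, we have
\[
\|V_N\|_{r+m,r}\le CN^{-r-k}\|e^{iNx_1}\Phi\|_{r+k,r+k}\le C.
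\]

For a classical operator $T$ of order $\mu$ and a smooth section $g$ supported in the chart,
\[
N^{-\mu}\|T(e^{iNx_1}g)\|_0\to\|\sigma_\mu(T)(\cdot,dx_1)g\|_0 .
\]
Apply this to $T=\Lambda^{s-m}(1-P)\partial_1^k$ and $g=\Phi u$. It shows that $\|(1-P)V_Nu\|_{s-m}$ grows like $N^{s-m-r}\to\infty$. This contradicts \eqref{e:contra}. \qed

\end{document}
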